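# A short proof of the Bauer–Bernard–Tilloy theorem on measurement-induced quantum jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under strong continuous measurement, the state of a finite-dimensional open quantum system converges to a Markov chain on the eigenstates of the measured observable, with explicit rates. We give an elementary proof of this theorem of Bauer, Bernard and Tilloy. An exact linear identity gives the rates, a differential inequality for a variance gives the collapse at each fixed time, and the Markov property combines the two. No spectral theory, homogenization theorem or tightness argument is needed.

## 1. The theorem

Let $\mathcal S$ be the compact set of $n\times n$ density matrices, and let $P_i=|i\rangle\langle i|$ be the pointer states. Fix an efficiency $\eta\in(0,1]$ and a matrix $N=\operatorname{diag}(\nu_1,\dots,\nu_n)$ such that the numbers $\lambda_i=2\operatorname{Re}\nu_i$ are distinct. Put
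$$L_N(\rho)=N\rho N^*-\tfrac12\{N^*N,\rho\},\qquad G_N(\rho)=N\rho+\rho N^*-\operatorname{tr}\big((N+N^*)\rho\big)\rho .$$
For each $\gamma\ge1$, let $\mathcal L_\gamma$ be a Lindbladian, and consider the stochastic master equation
$$d\rho_t=(\mathcal L_\gamma+\gamma^2L_N)(\rho_t)\,dt+\gamma\sqrt\eta\;G_N(\rho_t)\,dW_t ,\tag{1}$$
where $W$ is a standard Brownian motion. For each $\rho_0\in\mathcal S$, this equation has a unique solution. The solution is continuous, stays in $\mathcal S$, and is a time-homogeneous Markov process [6]. This standard well-posedness statement is the only fact about (1) that we quote.

Write a matrix as $\rho=(Q,U)$, where $Q=(\rho_{ii})_i$ and $U=(\rho_{kl})_{k\ne l}$ are column vectors. The scaling assumption of [1] is that, as $\gamma\to\infty$,
$$\begin{gathered}\mathcal L_\gamma(Q,U)=\big(A_\gamma Q+\gamma B_\gamma U,\ \ \gamma C_\gamma Q+\gamma^2D_\gamma U\big),\\ (A_\gamma,B_\gamma,C_\gamma,D_\gamma)\longrightarrow(\mathcal A,\mathcal B,\mathcal C,\mathcal D),\qquad(\mathcal DU)_{kl}=-d_{kl}U_{kl}.\end{gathered}\tag{2}$$
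This allows arbitrary subleading corrections. As in [1], upper indices label columns and lower indices label rows. For example, $(\mathcal BU)_j=\sum_{k\ne l}\mathcal B^{kl}_jU_{kl}$. For $k\ne l$, set
$$\Gamma_{kl}=\tfrac12\big(|\nu_k|^2+|\nu_l|^2-2\nu_k\bar\nu_l\big),\qquad\Delta_{kl}=\Gamma_{kl}+d_{kl}.$$

**Theorem.** *Assume (2). Then $\operatorname{Re}\Delta_{kl}>0$, and the numbers*
$$m^i_j=\mathcal A^i_j+2\operatorname{Re}\sum_{k<l}\frac{\mathcal C^i_{kl}\,\mathcal B^{kl}_j}{\Delta_{kl}}\tag{3}$$
*form the generator of a Markov chain $X$ on $\{1,\dots,n\}$, which jumps from $i$ to $j\ne i$ at rate $m^i_j$. Give $X$ the initial law $\mathbb P(X_0=i)=(\rho_0)_{ii}$. Then, for all $0<t_1<\dots<t_r$ and every continuous $F:\mathcal S^r\to\mathbb R$,*
$$\lim_{\gamma\to\infty}\mathbb E\,F(\rho_{t_1},\dots,\rho_{t_r})=\mathbb E\,F(P_{X_{t_1}},\dots,P_{X_{t_r}}),$$
*uniformly in $\rho_0\in\mathcal S$.*

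This is the main Proposition of [1], with uniformity in $\rho_0$ added. If $\rho_0$ is a pointer state, time $0$ can be included, because both processes then start at $\rho_0$. Otherwise convergence at time $0$ is impossible.

## 2. Earlier work and what is new

Bauer, Bernard and Tilloy [1] discovered the theorem. They derived it by expanding the transition kernel in eigenfunctions of a degenerate diffusion operator and applying perturbation theory. The existence and convergence of these expansions are assumed there.

The rigorous proof known to me is due to Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [2]. They allow several measurement channels and treat drifts $\mathcal L^{(0)}+\gamma\mathcal L^{(1)}+\gamma^2\mathcal L^{(2)}$ in which each $\mathcal L^{(\alpha)}$ is a Lindbladian. They obtain convergence in law in the Meyer–Zheng topology, and state convergence of the finite-dimensional distributions in $L^1$ with respect to the times $(t_1,\dots,t_r)$. Their argument takes about thirty pages. It consists of an abstract homogenization theorem of independent interest, a decomposition of the trajectories, a tightness proof, a bound on the time spent away from the pointer states, and the identification of the limit.

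Faure [3] and Faure and Rousset [4] prove general strong-noise limit theorems. The latter work includes convergence of finite-dimensional marginals and uses pseudo-path compactness and martingale problems. It is stated for generators with two time scales, whereas the second term of (3) comes from a third, intermediate scale. Ballesteros, Crawford, Fraas, Fröhlich and Schubnel [5] prove an analogous theorem for measurements made at Poisson times.

**The new contribution is the short proof in Section 3.** It makes two simplifications.

1. The homogenization theorem is replaced by the exact identity (5). Beyond the scaling (2), this step needs only the invertibility of $\Delta$ and the boundedness of $\mathcal S$. It needs no estimate on the decay of the off-diagonal entries.
2. Collapse is proved at each fixed time, uniformly in the initial state, by the single inequality (7). The transition operators then converge directly. The trajectory decomposition, the tightness proof and the study of limit points all become unnecessary.

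The proof covers every choice of positive times and the whole class (2), which contains models outside the setting of [2]. Section 4 shows that it also yields the main theorem of [2].

The ingredients have precedents. The principle that convergence of the mean, collapse and the Markov property together identify the limit is used in [2]. The substitution in Step 1 is a first-order corrector, a classical device in singular perturbation theory; see [7]. The variance is a classical Lyapunov function for unperturbed state reduction; see Adler, Brody, Brun and Hughston [8]. The observation here is that their variance argument survives a perturbation of size $\gamma$, using only the trivial bound on that perturbation.

## 3. Proof of the theorem

Throughout, $\gamma$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $\gamma\to\infty$, uniformly in $\rho_0$. For fixed $\gamma$, all integrands below are bounded and continuous. Hence stochastic integrals have mean zero, and the expectations we differentiate are $C^1$ in time.

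### Preliminaries

Regard $\Gamma$ and $\Delta$ as diagonal matrices acting on $U$. We first check that $\Delta$ is invertible.

The maps $\exp(t\gamma^{-2}\mathcal L_\gamma)$, $t\ge0$, preserve $\mathcal S$. Hence so does their limit, which by (2) is $\Phi_t(Q,U)=(Q,e^{t\mathcal D}U)$. Apply $\Phi_t$ to the state whose entries all equal $1/n$. It follows that $e^{-td_{kl}}$ is bounded for $t\geq 0$, so $\operatorname{Re}d_{kl}\ge0$. Therefore
$$\operatorname{Re}\Delta_{kl}\ge\operatorname{Re}\Gamma_{kl}=\tfrac12|\nu_k-\nu_l|^2>0 .$$

Define
$$M=\mathcal A+\mathcal B\Delta^{-1}\mathcal C .$$
Since $\mathcal L_\gamma(\rho^*)=\mathcal L_\gamma(\rho)^*$ for every matrix $\rho$, exchanging $k$ and $l$ conjugates each of $\mathcal B^{kl}_j$, $\mathcal C^i_{kl}$ and $\Delta_{kl}$. So the entries $M^i_j$ are exactly the numbers (3).

### Step 1. The mean

We have $L_N(Q,U)=(0,-\Gamma U)$. Put $\Delta_\gamma=\Gamma-D_\gamma$. This matrix tends to $\Delta$, so it is invertible for large $\gamma$, and $\Delta_\gamma^{-1}\to\Delta^{-1}$.

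Write $\mathbb E\rho_t=(q(t),u(t))$. Taking expectations in (1) gives
$$q'=A_\gamma q+\gamma B_\gamma u,\qquad u'=\gamma C_\gamma q-\gamma^2\Delta_\gamma u .\tag{4}$$
Set $z=q+\gamma^{-1}B_\gamma\Delta_\gamma^{-1}u$. In $z'$, the two terms containing $u$ cancel, leaving
$$z'=\big(A_\gamma+B_\gamma\Delta_\gamma^{-1}C_\gamma\big)\,q .\tag{5}$$
Since $(q,u)$ lies in the bounded set $\mathcal S$, we have $z=q+o(1)$, and then $z'=Mz+o(1)$, both uniformly in time. The formula
$$z(t)=e^{tM}z(0)+\int_0^te^{(t-s)M}\,(z'-Mz)(s)\,ds$$
now gives, for each fixed $t\ge0$,
$$q(t)=e^{tM}q(0)+o(1).\tag{6}$$

Taking $\rho_0=P_i$ shows that the $i$-th column of $e^{tM}$ is a limit of probability vectors, and so is a probability vector. Thus $p_t(i,j)=(e^{tM})^i_j$ is the transition function of a Markov chain $X$ with generator (3).

### Step 2. Collapse

Consider the mean and the variance of the measured observable in the state $\rho$:
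$$\mu=\sum_i\lambda_iQ_i,\qquad V=\sum_i\lambda_i^2Q_i-\mu^2=\sum_{i<j}(\lambda_i-\lambda_j)^2Q_iQ_j .$$
Because the $\lambda_i$ are distinct, $V(\rho)=0$ forces $Q_i=1$ for some $i$. Then $\rho=P_i$, since $|\rho_{kl}|^2\le Q_kQ_l$. So $V\ge0$, and $V$ vanishes exactly at the pointer states.

The diagonal part of (1) reads
$$dQ_i=b_i\,dt+\gamma\sqrt\eta\;Q_i(\lambda_i-\mu)\,dW,\qquad b=A_\gamma Q+\gamma B_\gamma U .$$
Hence the noise term of $d\mu$ is $\gamma\sqrt\eta\,V\,dW$, and Itô's formula gives
$$dV=\Big[\sum_i(\lambda_i^2-2\mu\lambda_i)\,b_i-\eta\gamma^2V^2\Big]dt+(\cdots)\,dW .$$
Since $\mathcal S$ is bounded, the sum is at most $c\gamma$, with $c\geq 0$ independent of $\gamma$ and of the state. Also $\gamma^2V^2\ge2\gamma^{3/2}V-\gamma$, because $(\gamma V-\sqrt\gamma)^2\ge0$. Therefore $v(t)=\mathbb EV(\rho_t)$ satisfies
$$v'\le(c+\eta)\gamma-2\eta\gamma^{3/2}\,v .\tag{7}$$
Integrating, we obtain, for each fixed $t>0$,
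$$\mathbb EV(\rho_t)\le\|V\|_\infty\,e^{-2\eta\gamma^{3/2}t}+\frac{c+\eta}{2\eta\sqrt\gamma}=o(1).\tag{8}$$

### Step 3. The Markov property

Let $K^\gamma_tf(\rho_0)=\mathbb Ef(\rho_t)$ be the transition operator of (1). Given $f\in C(\mathcal S)$, let
$$\hat f(\rho)=\sum_j\rho_{jj}\,f(P_j).$$
This linear function agrees with $f$ at the pointer states. For $\varepsilon>0$, the compact set $\{|f-\hat f|\ge\varepsilon\}$ therefore contains no zero of $V$. So there is a constant $c_\varepsilon$ such that
$$|f-\hat f|\le\varepsilon+c_\varepsilon V\quad\text{on }\mathcal S .$$
Fix $t>0$. Since $\varepsilon$ is arbitrary, (8) gives
$$\mathbb Ef(\rho_t)=\mathbb E\hat f(\rho_t)+o(1)=\sum_jq_j(t)f(P_j)+o(1).$$
By (6), this says that
$$\|K^\gamma_tf-K_tf\|_\infty\to0,\qquad\text{where}\quad K_tf(\rho)=\sum_{i,j}\rho_{ii}\,p_t(i,j)\,f(P_j).\tag{9}$$

The function $K_tf$ is continuous, and $K^\gamma_t$ is a contraction for the supremum norm. Thus (9) has the following consequence: if bounded measurable functions $g_\gamma$ converge uniformly to a continuous function $g$, then $K_t^\gamma g_\gamma$ converges uniformly to the continuous function $K_tg$.

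Let $f_1,\dots,f_r\in C(\mathcal S)$, and put $s_a=t_a-t_{a-1}>0$ with $t_0=0$. By the Markov property,
$$\mathbb E\prod_{a=1}^rf_a(\rho_{t_a})=K^\gamma_{s_1}\Big(f_1\,K^\gamma_{s_2}\big(f_2\cdots K^\gamma_{s_r}f_r\big)\Big)(\rho_0).$$
Apply the preceding consequence $r$ times, starting with the innermost operator. The right side converges, uniformly in $\rho_0$, to the same expression with $K$ in place of $K^\gamma$. That expression equals
$$\sum_{i_0,\dots,i_r}(\rho_0)_{i_0i_0}\prod_{a=1}^rp_{s_a}(i_{a-1},i_a)\,f_a(P_{i_a})=\mathbb E\prod_{a=1}^rf_a(P_{X_{t_a}}).$$
By the Stone–Weierstrass theorem, linear combinations of such products are dense in $C(\mathcal S^r)$. This proves the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem. Sections 4.1 and 4.2 recover the main theorem of [2], and Section 4.3 comments on assumption (2).

### 4.1. Several channels

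Replace $N$ by finitely many diagonal matrices $N_a$, with efficiencies $\eta_a>0$ and independent Brownian motions. Assume that for each pair $i\ne j$, some $N_a+N_a^*$ has different $i$-th and $j$-th diagonal entries. Also allow the jump operators of $\mathcal L_\gamma$ to be monitored. This adds further independent noise terms to (1) and leaves the drift unchanged.

*The theorem then holds with $\Gamma$ replaced by the sum of the matrices $\Gamma^{(a)}$ associated with the $N_a$.*

*Proof.* We still have $\operatorname{Re}\Gamma_{kl}>0$, and Step 1 uses only the drift. In Step 2, let $\mu_a$ and $V_a$ be the mean and variance of $N_a+N_a^*$. By independence of the noises, the quadratic variation of $\mu_a$ grows at rate at least $\eta_a\gamma^2V_a^2$. It enters $dV_a$ with a minus sign, so (7) and (8) hold for each $V_a$, with $\eta_a$ in place of $\eta$. The function $V=\sum_aV_a$ vanishes exactly at the pointer states, so Step 3 is unchanged. ∎

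This contains the setting of [2]. There the total drift is $\mathcal L^{(0)}+\gamma\mathcal L^{(1)}+\gamma^2\mathcal L^{(2)}$. The jump operators of $\mathcal L^{(1)}$ and $\mathcal L^{(2)}$ are diagonal, as is the Hamiltonian of $\mathcal L^{(2)}$.

Take for the $N_a$ the jump operators of $\mathcal L^{(2)}$ that are monitored with positive efficiency, and let $\mathcal L_\gamma$ be the rest of the drift. Our separation assumption is then the identifiability assumption of [2]. Condition (2) holds because $\mathcal L^{(1)}$ has no $Q\to Q$ block, and the terms of order $\gamma^2$ act only on $U$, diagonally.

In this setting, $\mathcal B$ and $\mathcal C$ come only from the Hamiltonian $H$ of $\mathcal L^{(1)}$. For $i\ne j$, the product $\mathcal C^i_{kl}\mathcal B^{kl}_j$ equals $|H_{ij}|^2$ if $\{k,l\}=\{i,j\}$, and vanishes otherwise. If $J_b$ are the jump operators of $\mathcal L^{(0)}$, then (3) becomes
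$$m^i_j=\sum_b|(J_b)_{ji}|^2+\frac{2\operatorname{Re}\Delta_{ij}}{|\Delta_{ij}|^2}\,|H_{ij}|^2\qquad(i\ne j).\tag{10}$$
This is the rate formula of [2].

### 4.2. Convergence of paths

The Meyer–Zheng topology on measurable paths is given by the metric
$$\delta(x,y)=\int_0^\infty\min(1,\|x_t-y_t\|)\,e^{-t}\,dt .$$

*In the setting of the theorem, or of Section 4.1, the path $\rho=(\rho_t)$ converges in law for $\delta$ to the path $Y=(P_{X_t})$.*

*Proof.* For an integer $k\ge1$ and $t>0$, put $(\pi_kx)_t=x_{\min(\lceil kt\rceil/k,\;k)}$. Let $\Psi$ be bounded and $1$-Lipschitz for $\delta$. Then
$$|\mathbb E\Psi(\rho)-\mathbb E\Psi(Y)|\le\mathbb E\,\delta(\rho,\pi_k\rho)+|\mathbb E\Psi(\pi_k\rho)-\mathbb E\Psi(\pi_kY)|+\mathbb E\,\delta(Y,\pi_kY).$$
Let $\gamma\to\infty$ with $k$ fixed. The middle term tends to $0$, because $\Psi(\pi_kx)$ is a continuous function of the values of $x$ at finitely many positive times. The first term tends to $\mathbb E\,\delta(Y,\pi_kY)$, by Fubini's theorem, convergence of the two-time distributions, and dominated convergence.

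Finally, $\mathbb E\,\delta(Y,\pi_kY)\to0$ as $k\to\infty$, since $Y$ is right-continuous. Bounded Lipschitz functions determine convergence in law, so the claim follows. ∎

### 4.3. The scope of assumption (2)

**The diagonal form of $\mathcal D$ is automatic**, as observed in [1]. Suppose only that the four blocks in (2) converge. The limit map $\Phi_t$ of Section 3 is completely positive, so $\Phi_t(\rho)=\sum_aR_a\rho R_a^*$ for some matrices $R_a$. Since $\Phi_t(P_i)=P_i$, we get $\sum_a|(R_a)_{ji}|^2=0$ for $j\ne i$. Thus every $R_a$ is diagonal, and hence so are $e^{t\mathcal D}$ and $\mathcal D$.

**Assumption (2) includes models not covered by (10).** Take $n=2$, $N=\sigma_z$ and $\mathcal L_\gamma=L_{\gamma\sigma_z+\sigma_x}$, where $\sigma_x,\sigma_z$ are Pauli matrices. Then
$$\mathcal L_\gamma(\rho)=\gamma^2(\sigma_z\rho\sigma_z-\rho)+\gamma(\sigma_z\rho\sigma_x+\sigma_x\rho\sigma_z)+(\sigma_x\rho\sigma_x-\rho).$$
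Condition (2) holds with $\mathcal A^1_2=1$, $\mathcal C^1_{12}=1$, $\mathcal B^{12}_2=-1$ and $\Delta_{12}=4$. The theorem gives $m^1_2=1-\tfrac12$. Here the second term of (3) is negative, which cannot happen in (10).
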